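\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Galg}{\mathbf{G}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\LL}{\mathcal{LL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
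\newtheorem*{conj}{Conjecture}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Complex conjugations beyond totally real fields,\\ and large local monodromy on eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taylor, Taïbi and Caraiani--Le Hung computed the image of complex conjugation in the Galois representations associated with regular algebraic cuspidal representations of $\GL_n$ over a totally real field.
We extend Taïbi's theorem in two directions: to quadratic extensions of totally real fields having both real and complex places, and to self-dual representations whose weights may all be repeated.
We also give the optimal form of his approximation theorem on eigenvarieties for symplectic and even orthogonal groups: the approximating Galois representations can be chosen with Zariski-dense image in the dual group at every $p$-adic place.
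In particular the Artin character which appears in his statement can be removed.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and an isomorphism $\Qpbar \simeq \CC$.
Let $F$ be a number field and $\pi$ a cuspidal automorphic representation of $\GL_n(\A_F)$.
At an archimedean place $v$, the restriction to $\CC^\times$ of the Langlands parameter $\LL(\pi_v)$ is a sum of characters $z^{a_{v,i}} \bar z^{b_{v,i}}$.
We call $\pi$ \emph{L-algebraic} if all these exponents are integers, and \emph{regular} if for each $v$ the $a_{v,i}$ are distinct.
A continuous semisimple representation $\rho(\pi) : G_F \to \GL_n(\Qpbar)$ is \emph{associated} with $\pi$ if, at almost every finite place $w$, it is unramified and the trace of $\Frob_w$ is the trace of the Satake parameter of $\pi_w$.
There is at most one such representation.
Write $c_v \in G_F$ for a complex conjugation at a real place $v$.
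The following is a special case of the conjectures of Buzzard and Gee \cite{BG}.

\begin{conj}
If $\pi$ is regular and L-algebraic, then $\rho(\pi)$ exists, and $|\Tr \rho(\pi)(c_v)| \leq 1$ for every real place $v$ of $F$.
\end{conj}

Suppose first that $F$ is totally real and that $\pi$ is essentially self-dual, that is $\pi^\vee \simeq \pi \otimes \eta|\cdot|^q$ with $\eta$ of finite order and $q \in \Z$.
Taylor \cite{Tay12} proved the inequality for $n$ odd and $\rho(\pi)$ irreducible.
Taïbi \cite{Tai} removed the irreducibility hypothesis, and also treated the case where $n$ and $q$ are even and $\eta$ is totally even.
Caraiani and Le Hung \cite{CL} deduced from his theorem the inequality for all the representations constructed in \cite{HLTT,Sch}.
So the conjecture is a theorem over totally real fields.
These three papers do not apply when $F$ has a complex place, and our first result concerns that situation.

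\begin{theointro}[Proposition \ref{prop:quad}, Theorem \ref{theo:ess}]
\label{theo:A}
Let $F$ be a quadratic extension of a totally real field $F_0$, having at least one real place, and let $\gamma$ generate $\mathrm{Gal}(F/F_0)$.
Let $n \geq 2$ and let $\pi$ be a regular, L-algebraic, cuspidal representation of $\GL_n(\A_F)$ of one of the following kinds.
\begin{enumerate}
\item $n$ is odd and $\pi$ is essentially self-dual.
\item $n$ is even and $\pi^\vee \simeq \pi \otimes \eta|\cdot|^q$, with $q$ even and $\eta_v(-1) = 1$ at all real places.
\item $\pi^\vee \simeq \pi^\gamma$.
\end{enumerate}
Then $\rho(\pi)$ exists, and $|\Tr \rho(\pi)(c_v)| \leq 1$ for every real place $v$ of $F$.
\end{theointro}

For instance $F$ can be $\Q(\sqrt[4]{2})$.
Nothing is assumed about $p$, about the ramification of $\pi$, or about the image of $\rho(\pi)$.
Conditions 1 and 2 are exactly those of Taïbi's theorem.

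The proof goes through automorphic induction from $F$ to $F_0$.
Recovering a Galois representation from the inductions of many twists of $\pi$ is an idea of Harris, Soudry and Taylor \cite{HST,Tay94} for $\GL_2$ over imaginary quadratic fields; see \cite[\S 2.7]{BCGP} for $\GL_2$ over fields such as ours.
We include a construction of $\rho(\pi)$ along these lines so that the theorem has no hypothesis, but the point of the theorem is the inequality.

There are two obstacles to it.
First, the induced representation is far from regular: below a complex place its weights come in equal pairs.
Secondly, the induced Galois representation only sees the sum of the traces at two conjugate real places.
We deal with both by adding a character and descending to $\Sp_{2n}/F_0$.
The generic member of the resulting archimedean packet is a non-degenerate limit of discrete series, so it is congruent to discrete series by a theorem of Pilloni and Stroh \cite{PS}.
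As in \cite{CL}, the trace of complex conjugation survives such congruences (see \cite{BW} for a related argument about signs for unitary groups).
The symplectic group also allows the weight zero to occur \emph{three} times.
This leaves enough freedom to twist $\pi$ by a sign at only one of the two real places, which separates the two traces.

Our second result is about the deformation argument behind Taïbi's theorem.
He showed that an automorphic representation of a definite symplectic group is congruent to one whose Galois representation, locally at $p$, is irreducible \emph{up to an Artin character}.
He observed that local arguments did not seem able to remove this character, and his proof goes around it by means of a second group.
We show that it can be removed, and more.

\begin{theointro}[Theorem \ref{theo:dense}]
\label{theo:B}
Let $F$ be totally real, and let $\Galg/F$ be an inner form of $\Sp_{2n}$ or $\SO_{4n}$, compact at the real places and split at the finite ones.
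Write $\SO_m$ for its dual group.
Let $\Pi$ be an automorphic representation of $\Galg(\A_F)$ of tame level $U$, with Iwahori-fixed vectors above $p$.
For every $N$ there is an automorphic representation $\Pi'$ of tame level $U$, unramified above $p$, such that $\Tr\rho(\Pi') \equiv \Tr\rho(\Pi) \bmod p^N$ and $\rho(\Pi')(G_{F_v})$ is Zariski-dense in $\SO_m$ for every $v \mid p$.
\end{theointro}

No larger image is possible.
Like \cite{BC} and \cite{Tai}, we alternate moves on the eigenvariety with changes of refinement.
The new ingredient is to compare Newton and Hodge polygons in \emph{all} the representations of the local monodromy group, and not only in the standard one.
This is Mazur's inequality for a reductive group (compare \cite{FR}), and it distinguishes $\SO_{2n}$ from $\SO_{2n+1}$.
Note that irreducibility theorems such as \cite{FW,Dai} are of a different nature: they are global, and hold for a set of primes of density one.

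Finally, the proof of Theorem \ref{theo:A} gives non-regular cases over totally real fields.
Let $\epsilon$ be the sign character of $W_\R = \CC^\times \sqcup j\CC^\times$, and put $I(k) = \Ind_{\CC^\times}^{W_\R} (z/\bar z)^k$ for $k \in \Z$.
Thus $I(-k) \simeq I(k)$, $I(0) = 1 \oplus \epsilon$ and $\det I(k) = \epsilon$.
Call a representation of $W_\R$ \emph{nearly regular} if it is a sum of representations among $1$, $\epsilon$ and the $I(k)$ with $k>0$, each occurring at most twice, with at most three characters in all.

\begin{theointro}[Theorem \ref{theo:nonreg}]
\label{theo:C}
Let $F$ be totally real and let $\pi$ be a self-dual cuspidal representation of $\GL_n(\A_F)$ of orthogonal type, whose archimedean parameters are nearly regular.
Then $\rho(\pi)$ exists, and $\rho(\pi)(c_v)$ is conjugate to $\LL(\pi_v)(j)$ for every real place $v$.
\end{theointro}

This is the conjugacy class predicted in \cite{BG}; its trace can now be $\pm 2$.
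In the non-regular case of \cite[\S 6.4]{Tai}, only the weight zero may be repeated, and only through a summand $I(0)$.

We do not prove the whole conjecture.
Over a field $F$ as in Theorem \ref{theo:A}, the inequality for an essentially self-dual $\rho(\pi)$ is trivial at $v$ when $\eta_v(-1) = (-1)^{q+1}$.
The case where $n$ is even, $q$ is odd and $\eta_v(-1)=-1$ escapes our method when $F$ has a complex place, and so do representations without any duality.
Over extensions of $F_0$ of higher degree, non-zero weights can occur three times or more after induction, and the limits of discrete series become degenerate.

Throughout, $v_p(p) = 1$.
Frobenius elements and Hodge--Tate weights are normalized as in \cite{Tai}, and characters of finite order of $\A_F^\times/F^\times$ are identified with characters of $G_F$.
If $S$ is a finite set of rational primes, a place is \emph{outside $S$} if it is finite and its residue characteristic is not in $S$, and $G_{F,S}$ is the Galois group of the maximal extension unramified at all these places.

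\section{Results taken from the literature}

\subsection{The discrete spectrum of classical groups}

A self-dual cuspidal representation $\pi$ is of \emph{orthogonal type} if its partial symmetric square $L$-function has a pole at $s=1$, and of symplectic type otherwise.
We use the following facts from \cite{Art} and \cite{Mok}.
The results on which these books were conditional are now supplied by the preprints \cite{AGIKMS,HD}.

\begin{enumerate}
\item[(A1)] The local parameters of a representation of symplectic type are symplectic \cite[Theorems 1.4.2, 1.5.3]{Art}.

\item[(A2)] Let $F/F_0$ be quadratic and let $\pi$ be cuspidal with $\pi^\vee \simeq \pi^\gamma$.
If the partial Asai $L$-function $L^S(s,\pi,\As^+)$ has no pole at $s=1$, the local parameters of $\pi$ at the non-split places are conjugate-symplectic \cite[Theorems 2.4.10, 2.5.4]{Mok}.

\item[(A3)] A cuspidal representation $\sigma$ of $\Sp_{2N}(\A_{F_0})$ has a parameter $\boxplus_i \pi_i[d_i]$ of dimension $2N+1$, with $\pi_i$ self-dual and cuspidal.
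It is unramified wherever $\sigma$ is, and it gives the Satake parameters and the infinitesimal characters of $\sigma$ \cite[Theorem 1.5.2]{Art}.

\item[(A4)] Let $\Pi = \boxplus_i \pi_i$ be a sum of distinct self-dual cuspidal representations of orthogonal type over $F_0$, of total dimension $2N+1$, with trivial central character and tempered at infinity.
Then $\Pi$ is the parameter of a cuspidal representation $\sigma$ of $\Sp_{2N}(\A_{F_0})$, which is a generic member of the L-packet of $\LL(\Pi_u)$ at each real place $u$, and which is unramified at each finite place where $\Pi$ and $F_0/\Q$ are.
\end{enumerate}

To obtain (A4), take at each place the member of the packet with trivial character, for the standard Whittaker datum, and apply \cite[Theorems 1.5.1, 1.5.2]{Art}.
At real places this member is generic \cite{She}, and $\sigma$ is cuspidal by \cite{Wal}.

The transfer to general linear groups for the groups $\Galg$ of Theorem \ref{theo:B}, which is an assumption in \cite{Tai}, is proved in \cite{Tai2}.

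\subsection{Galois representations and congruences}

\begin{theo}[{\cite[\S 6.3]{Tai}}]
\label{theo:taibi}
If $\pi$ is a regular, L-algebraic, self-dual, cuspidal representation over a totally real field, then $|\Tr\rho(\pi)(c)| \leq 1$ for every complex conjugation $c$.
\end{theo}

Let $F_0$ be totally real, and let $S$ be a finite set of primes containing $p$ and the primes ramified in $F_0$.
Let $\TT^S$ be the spherical Hecke algebra of $\Sp_{2N}/F_0$ outside $S$, with coefficients in $\Z_p$.
A cuspidal representation $\sigma$ unramified outside $S$ defines a character $\theta_\sigma : \TT^S \to \Qpbar$.
Recall that a limit of discrete series is \emph{non-degenerate} if its Harish-Chandra parameter is not orthogonal to any compact root; this includes the discrete series.

\begin{theo}[Pilloni--Stroh]
\label{theo:PS}
Suppose that $\sigma$ is a non-degenerate limit of discrete series at every real place.
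Then $\theta_\sigma$ takes values in the ring of integers $\Ocal$ of a finite extension of $\Q_p$.
For each $M \geq 1$ there are cuspidal representations $\sigma_1, \ldots, \sigma_k$, unramified outside $S$ and in the discrete series at the real places, such that $\theta_\sigma \bmod p^M$ factors through the image of $(\theta_{\sigma_i})_i : \TT^S \to \Qpbar^{\,k}$.
\end{theo}

Indeed, by \cite{Har}, $\theta_\sigma$ occurs in the coherent cohomology of a toroidal compactification of a Hilbert--Siegel variety.
This variety is of Hodge type, and the statement is the approximation theorem of \cite[\S 3]{PS}, restricted to the subalgebra $\TT^S$ of the Hecke algebra of the similitude group.
For primes of good reduction see also \cite{GK}.

\section{The eigenvariety for definite symplectic and orthogonal groups}

In this section and the next, $F$ and $\Galg$ are as in Theorem \ref{theo:B}, and $r = \lfloor m/2 \rfloor$.
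We use the standard coordinates $e_1, \ldots, e_r$ and the standard scalar product on $\R^r$.
The \emph{weights} of $\mu \in \R^r$ are the numbers $\pm\mu_1, \ldots, \pm\mu_r$, together with $0$ if $m$ is odd.

\subsection{Slopes}

Let $\Xscr$ be the eigenvariety for $\Galg$ of tame level $U$ (\cite{Loe}, \cite[\S\S 3, 5]{Tai}).
Its classical points come from automorphic representations with Iwahori-fixed vectors above $p$, together with a refinement at each $v \mid p$.
A classical point has an infinitesimal character $(\mu_{v,\tau})$, where $v \mid p$, $\tau : F_v \to \Qpbar$, and $\mu_{v,\tau} \in \Z^r$ is the highest weight plus the half-sum of the positive roots.
For $C \geq 0$, call $\mu \in \Z^r$ \emph{$C$-regular} if
\[ \mu_i > 3\mu_{i+1} + C \quad (1 \leq i \leq r), \qquad \text{where } \mu_{r+1} = 0. \]
A classical point is $C$-regular if all its $\mu_{v,\tau}$ are.

By \cite[\S\S 4.1, 4.2.2, 5]{Tai}, there are a continuous pseudocharacter $T : G_F \to \Ocal(\Xscr)$ and functions $\phi_{v,i} \in \Ocal(\Xscr)^\times$ with the following properties.
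At a classical point $x$ coming from $\Pi$ we have $T_x = \Tr\rho(\Pi)$.
If $x$ is $1$-regular and $\Pi$ is unramified above $p$, then $\rho(\Pi)|_{G_{F_v}}$ is crystalline, and its $\tau$-Hodge--Tate weights are the weights of $\mu_{v,\tau}$.
The eigenvalues of the linearized crystalline Frobenius $\varphi^{f_v}$ are then the $y_{v,i}^{\pm 1}$, together with $1$ if $m$ is odd, where
\[ y_{v,i} = \phi_{v,i}(x) \prod_\tau \tau(\varpi_v)^{\mu_{v,\tau,i}} . \]
Here $f_v$ is the residue degree, $\varpi_v$ is a uniformizer, and $(y_{v,i})_i$ is the representative of the Satake parameter given by the refinement.
(We have renumbered the $\phi_{v,i}$ and multiplied them by constants.)
At such a point $\rho(\Pi)$ is orthogonal by \cite[Corollary 1.3]{BC} and has trivial determinant, so it takes values in $\SO_m(\Qpbar)$.

For any point $x$ of $\Xscr$, define its \emph{slope} at $v$ to be
\[ s_v(x) = -f_v^{-1} \big( v_p(\phi_{v,i}(x)) \big)_i \in \Q^r . \]
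It is constant in a neighbourhood of each point.
At a point as above, let $\bar\mu_v$ be the average of the $\mu_{v,\tau}$ and let $\nu_v = f_v^{-1}(v_p(y_{v,i}))_i$.
Then
\begin{equation} \label{equ:slope} \nu_v = \bar\mu_v - s_v(x). \end{equation}

\subsection{Completely refinable points}

Following \cite{Tai}, a classical point is \emph{completely refinable} if $\Pi_v$ is an irreducible unramified principal series for all $v \mid p$.
In that case every conjugate of $(y_{v,i})_{v,i}$ under the product of the Weyl groups is a refinement.
It defines another classical point, with the same infinitesimal character and the same pseudocharacter.

\begin{lemm}
\label{lemm:move}
Let $x$ be a classical point, and let $C, N \geq 1$.
There is a $C$-regular, completely refinable classical point $x'$ such that $T_{x'} \equiv T_x \bmod p^N$ and $s_v(x') = s_v(x)$ for all $v \mid p$.
\end{lemm}

\begin{proof}
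This is the argument of \cite[Proposition 3.2.6]{Tai}, with a smaller cone of weights.
Take an affinoid neighbourhood of $x$ which is finite and surjective over an open affinoid of weight space.
We can take it so small that the slopes are constant on it and, $G_F$ being compact, that $T$ is constant modulo $p^N$.
The $C'$-regular weights are the integral points of a non-empty open affine cone, so they accumulate at the weight of $x$ \cite[Proposition 3.1.3]{Tai}.
Let $x'$ be a point of the neighbourhood above such a weight, with $C' \geq C$ large compared with the slopes.
It is classical by \cite[Lemma 3.2.1]{Tai}.
The valuations of the $y_{v,i}$ and of the $y_{v,i}y_{v,k}^{\pm1}$, for $i<k$, are large, so the principal series is irreducible \cite[Theorem 3.2.4 and \S 5]{Tai}.
\end{proof}

\section{Galois representations with Zariski-dense local image}

\subsection{A lemma on root systems}

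Let $\Phi \subset \R^r$ be the root system of $\SO_m$, $m \geq 3$, with its usual positive roots $\Phi^+$.
We number the simple roots in the reverse of the usual order:
\[ \alpha_1 = \begin{cases} e_r & m \text{ odd}, \\ e_{r-1}+e_r & m \text{ even}, \end{cases} \qquad \alpha_k = e_{r-k+1} - e_{r-k+2} \quad (2 \leq k \leq r). \]
With this numbering, the coefficient of $\alpha_k$ in a root lying in the span of $\alpha_1, \ldots, \alpha_k$ is at most $1$.
In an arbitrary root it is at most $2$.
Call $s = \sum_k s^k \alpha_k$ \emph{lacunary} if
\begin{equation} \label{equ:lac} s^k > 2 \sum_{l>k} s^l \qquad (1 \leq k \leq r). \end{equation}

\begin{lemm}
\label{lemm:roots}
Let $\Psi \subset \Phi$ be the set of roots of a connected reductive subgroup of $\SO_m$ containing the maximal torus.
If the convex cone generated by $\Psi^+ = \Psi \cap \Phi^+$ contains a lacunary vector, then $\Psi = \Phi$.
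\end{lemm}

\begin{proof}
Suppose not, and let $k$ be minimal such that $\alpha_k \notin \Psi$.
The subgroup contains the Levi subgroup $L$ with simple roots $\alpha_1, \ldots, \alpha_{k-1}$.
Consider the root spaces for the roots in $\alpha_k + \sum_{l<k} \Z\alpha_l$.
Their sum is an irreducible representation of $L$, of lowest weight $\alpha_k$.
So none of these roots is in $\Psi$.
Hence a root $\beta = \sum_l \beta^l\alpha_l \in \Psi^+$ with $\beta^k > 0$ has $\beta^l \geq 1$ for some $l > k$.
Therefore $\beta^k \leq 2\sum_{l>k}\beta^l$ for all $\beta \in \Psi^+$.
This inequality holds on the whole cone, and contradicts \eqref{equ:lac}.
\end{proof}

\subsection{Crystalline representations with lacunary slope}

Let $K/\Q_p$ be an extension of degree $d$ and residue degree $f$.
Put $\xi = (r, r-1, \ldots, 1)$, so that $\langle \xi, \alpha \rangle > 0$ for all $\alpha \in \Phi^+$.

\begin{prop}
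\label{prop:local}
Let $s \in \Q^r$ be lacunary, and let $C \geq \max(4\|s\|_\infty, d\langle \xi, s\rangle)$.
Let $\rho : G_K \to \SO_m(\Qpbar)$ be crystalline, and assume the following.
\begin{enumerate}
\item For each $\tau : K \to \Qpbar$, the $\tau$-Hodge--Tate weights of $\rho$ are the weights of a $C$-regular $\mu_\tau \in \Z^r$.
\item The valuations of the eigenvalues of $\varphi^f$ are the weights of $f\nu$, where $\nu = \bar\mu - s$ and $\bar\mu$ is the average of the $\mu_\tau$.
\end{enumerate}
Then $\rho(G_K)$ is Zariski-dense in $\SO_m$.
\end{prop}

\begin{proof}
If the space $V$ of $\rho$ has a stable isotropic subspace $W \neq 0$, we can replace $V$ by the orthogonal representation $W \oplus W^\perp/W \oplus V/W^\perp$.
So the semisimplification of $\rho$ again satisfies the hypotheses.
If its image is dense it is irreducible, and then it equals $\rho$.
Thus we may assume that $\rho$ is semisimple.

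Fix an embedding in $\Qpbar$ of the maximal unramified subfield of $K$.
The corresponding component of $D_{\mathrm{cris}}$ is a fibre functor on the Tannakian category over $\Qpbar$ generated by $\rho$.
Its automorphism group $H \subset \SO_m$ is reductive, and is isomorphic to the Zariski closure of $\rho(G_K)$.
We have $\varphi^f \in H$.
For each $\tau$, the Hodge filtration, transported by a power of $\varphi$, is a tensor filtration of this fibre functor.
It is therefore split by a cocharacter $\mu'_\tau$ of $H$ \cite[IV.2]{Saa}.

\emph{Step 1: a subgroup of maximal rank.}
Since $C \geq 4\|s\|_\infty$, we have $\nu_i > 3\nu_{i+1}$ for $i<r$, and $\nu_r > 0$.
So $\varphi^f$ has distinct eigenvalues and lies in a unique maximal torus $\mathbf{T}$ of $\SO_m$.
Choose the coordinates on $\mathbf{T}$ so that $\varphi^f$ has valuation $f\nu$.
The difference of two distinct elements of $\Phi \cup \{0\}$ is a non-zero integral vector whose coordinates have absolute values summing to at most $4$.
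It is therefore not orthogonal to $\nu$.
Hence $\varphi^f$ acts on the root spaces by distinct eigenvalues different from $1$.
It follows that $\mathrm{Lie}\, H$ is the sum of a subspace of $\mathrm{Lie}\,\mathbf{T}$ and of the root spaces for a subset $\Psi$ of $\Phi$.
In particular $\mathbf{T}$ normalizes $H^0$, and $H_1 = H^0\mathbf{T}$ is connected reductive with roots $\Psi$.

A crystalline representation with finite image is unramified.
So $H/H^0$ is cyclic, and a character of it which is trivial on $\varphi^f$ is trivial.
Thus $\varphi^f$ generates $H/H^0$, and $H \subset H_1$.

\emph{Step 2: Mazur's inequality for $H_1$.}
Replace each $\mu'_\tau$ by its $H_1$-conjugate which is a $\Psi^+$-dominant cocharacter of $\mathbf{T}$, and let $\bar\mu'$ be their average.
Let $\lambda$ be a $\Psi^+$-dominant character of $\mathbf{T}$.
The representation of $H_1$ of highest weight $\lambda$, restricted to $H$, corresponds to a crystalline representation of $G_K$.
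Its largest $\tau$-Hodge--Tate weight is $\langle \lambda, \mu'_\tau \rangle$, and $\varphi^f$ has an eigenvalue of valuation $f\langle \lambda, \nu \rangle$ on it.
Weak admissibility, applied to a quotient $\varphi$-module of rank one with this eigenvalue, gives
\[ \langle \lambda, \nu \rangle \leq \langle \lambda, \bar\mu' \rangle . \]
This holds for all $\Psi^+$-dominant $\lambda$.
So $\bar\mu' - \nu$ lies in the cone generated by the positive coroots of $H_1$, which is the cone generated by $\Psi^+$.

\emph{Step 3: $\mu'_\tau = \mu_\tau$.}
The two vectors have the same weights, so $\mu'_\tau$ is a signed permutation of $\mu_\tau$.
Each partial sum of the coordinates of $\mu_\tau - \mu'_\tau$ is therefore non-negative.
If $\mu'_\tau \neq \mu_\tau$, the first non-zero one exceeds $C$.
The sum of these partial sums is $\langle \xi, \mu_\tau - \mu'_\tau \rangle$.
So if $\mu'_\tau \neq \mu_\tau$ for some $\tau$, then
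\[ \langle \xi, \bar\mu' - \nu \rangle = \langle \xi, s \rangle - \langle \xi, \bar\mu - \bar\mu' \rangle < \langle \xi, s \rangle - C/d \leq 0, \]
contrary to Step 2.

Consequently $s = \bar\mu' - \nu$ lies in the cone generated by $\Psi^+$.
Lemma \ref{lemm:roots} gives $\Psi = \Phi$.
So $\mathrm{Lie}\, H$ contains all the root spaces, and $H = \SO_m$.
\end{proof}

\subsection{Main result}

\begin{theo}
\label{theo:dense}
Let $\Pi$ be an automorphic representation of $\Galg(\A_F)$ of tame level $U$, with Iwahori-fixed vectors above $p$, and let $N \geq 1$.
There is an automorphic representation $\Pi'$ of tame level $U$ such that:
\begin{itemize}
\item $\Pi'$ is unramified above $p$;
\item $\rho(\Pi')(G_{F_v})$ is Zariski-dense in $\SO_m$ for all $v \mid p$;
\item $\Tr\rho(\Pi') \equiv \Tr\rho(\Pi) \bmod p^N$ on $G_F$.
\end{itemize}
\end{theo}

\begin{proof}
Let $x_{r+1}$ be a classical point coming from $\Pi$.
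By descending induction on $k$, we construct classical points $x_k$ such that $T_{x_k} \equiv \Tr\rho(\Pi) \bmod p^N$, and such that every $s_v(x_k)$ satisfies the inequalities \eqref{equ:lac} of index at least $k$.

Given $x_{k+1}$, apply Lemma \ref{lemm:move} to it with a large $C$, and call $x'$ the resulting point.
Let $x_k$ be obtained from $x'$ by applying the reflection in $\alpha_k$ to the refinement at every $v \mid p$.
This does not change the pseudocharacter or $\bar\mu_v$.
It replaces $\nu_v$ by $\nu_v - \langle \nu_v, \alpha_k^\vee \rangle \alpha_k$.
By \eqref{equ:slope},
\[ s_v(x_k) = s_v(x_{k+1}) + \langle \bar\mu_v - s_v(x_{k+1}), \alpha_k^\vee \rangle\, \alpha_k . \]
Only the coefficient of $\alpha_k$ has changed, and it tends to infinity with $C$, because $\langle \bar\mu_v, \alpha_k^\vee \rangle > C$.
So the inequalities of index greater than $k$ still hold, and the one of index $k$ holds for $C$ large.

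All the slopes of $x_1$ are lacunary.
Apply Lemma \ref{lemm:move} once more, to $x_1$, with $C$ large enough for Proposition \ref{prop:local} to apply at each $v \mid p$.
The resulting point comes from a representation $\Pi'$ with the three properties.
\end{proof}

\begin{rema}
The transfer of $\Pi'$ to $\GL_m$ is cuspidal, since $\rho(\Pi')$ is irreducible.
In the symplectic case Taylor's theorem applies to it, and gives $\Tr\rho(\Pi)(c) = \pm 1$ at once.
So the direct strategy which is described and then set aside in the introduction of \cite{Tai} does work.
\end{rema}

\section{The image of complex conjugation}

\subsection{Symplectic groups over a totally real field}

Let $F_0$ be totally real, and let $S$ be a finite set of primes containing $p$ and the primes ramified in $F_0$.
We say that a representation of $G_{F_0,S}$ \emph{matches} an automorphic representation if, at every place outside $S$, the eigenvalues of Frobenius are those of the Satake parameter.

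\begin{lemm}[{compare \cite[\S 4]{CL}}]
\label{lemm:ds}
Let $\sigma$ be a cuspidal representation of $\Sp_{2N}(\A_{F_0})$, unramified outside $S$ and in the discrete series at the real places.
There is a representation $R$ of $G_{F_0,S}$ of dimension $2N+1$ matching $\sigma$, and $\Tr R(c) = (-1)^N$ for every complex conjugation $c$.
\end{lemm}

\begin{proof}
Let $\boxplus_i \pi_i[d_i]$ be the parameter given by (A3).
At each real place its infinitesimal character consists of $2N+1$ distinct integers.
So the representations $\pi_i \otimes |\cdot|^{(d_i-1)/2 - l}$, for $0 \leq l < d_i$, are regular and L-algebraic.
Let $R$ be the sum of their Galois representations.

For fixed $i$, consecutive summands differ by the cyclotomic character.
So the contribution of $i$ to $\Tr R(c)$ is zero if $d_i$ is even.
If $d_i$ is odd it is $\pm\Tr\rho(\pi_i)(c)$, which by Theorem \ref{theo:taibi} is $0$ or $\pm1$ according to the parity of the dimension of $\pi_i$.
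Exactly one $\pi_i[d_i]$ has odd dimension, because the infinitesimal character of such a summand contains $0$.
Hence $\Tr R(c) = \pm 1$, and $\det R = 1$ forces the sign to be $(-1)^N$.
\end{proof}

\begin{prop}
\label{prop:limit}
Let $\Pi$ be a sum of distinct self-dual cuspidal representations of orthogonal type over $F_0$, of total dimension $2N+1 \geq 3$ and with trivial central character.
Assume that $\Pi$ is unramified outside $S$ and that its archimedean parameters are nearly regular.
There is a semisimple representation $R$ of $G_{F_0,S}$ matching $\Pi$, and at every real place $u$,
\[ \Tr R(c_u) = (-1)^N = \Tr \LL(\Pi_u)(j). \]
\end{prop}

\begin{proof}
The parameter $\LL(\Pi_u)$ contains one or three characters, and in the second case they are not all equal.
Its determinant is trivial, so
\[ \LL(\Pi_u) \simeq I(k_1) \oplus \cdots \oplus I(k_N) \oplus \epsilon^N, \qquad k_1 \geq \cdots \geq k_N \geq 0, \]
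where no three of the $k_i$ are equal and at most one is zero.
This gives the second equality.

The corresponding L-packet of $\Sp_{2N}(\R)$ consists of the non-zero limits of discrete series with infinitesimal character $(k_1, \ldots, k_N)$.
Its generic members are attached to the chambers whose simple roots are all non-compact \cite{Vog}.
Use coordinates in which the compact roots are the $e_i - e_l$.
The Harish-Chandra parameter of a generic member is then
\[ \pm (k_1, -k_2, k_3, -k_4, \ldots). \]
Its coordinates are distinct, by the conditions on the $k_i$.
So the generic members are non-degenerate, and Theorem \ref{theo:PS} applies to the cuspidal representation $\sigma$ given by (A4).

Fix $M$ and take $\sigma_1, \ldots, \sigma_k$ as in that theorem.
Let $R_i$ be the representations given by Lemma \ref{lemm:ds}, and let $\TT_M$ be the image of $\TT^S$ in $\Qpbar^{\,k}$.
It is a finite $\Z_p$-algebra, hence closed.
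For $w$ outside $S$ and $l \geq 1$, the trace of the $l$-th power of the Satake parameter at $w$ is given by an element $t_{w,l}$ of $\TT^S$.
The pseudocharacter $(\Tr R_i)_i$ sends $\Frob_w^l$ to the image of $t_{w,l}$.
By \v{C}ebotarev's theorem it takes values in $\TT_M$.
It sends $c_u$ to the \emph{constant} $(-1)^N$.

Composing with $\TT_M \to \Ocal/p^M$, we get a continuous function $G_{F_0,S} \to \Ocal/p^M$ which satisfies the pseudocharacter identities in dimension $2N+1$.
It sends $\Frob_w^l$ to $\theta_\sigma(t_{w,l})$ and $c_u$ to $(-1)^N$.
These functions are compatible as $M$ varies, since they are so on Frobenius elements.
Their limit is an $\Ocal$-valued pseudocharacter.
By \cite[Theorem 1]{Tay91} it is the trace of a semisimple representation $R$, which has the required properties.
\end{proof}

\subsection{Self-dual and conjugate self-dual representations over a quadratic extension}

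Let $F/F_0$ and $\gamma$ be as in Theorem \ref{theo:A}.
If $F$ is totally real, that theorem is contained in \cite{CL}.
So in this subsection and the next we assume that $F$ has both real and complex places.

\begin{prop}
\label{prop:quad}
Let $\pi$ be a regular, L-algebraic, cuspidal representation of $\GL_n(\A_F)$, $n \geq 2$, such that $\pi^\vee \simeq \pi$ or $\pi^\vee \simeq \pi^\gamma$.
Let $S$ consist of $2$, $p$, the primes ramified in $F$, and the primes below the places where $\pi$ is ramified.
Then $\rho(\pi)$ exists, and it is unramified with the prescribed trace at every place outside $S$.
Moreover $\Tr\rho(\pi)(c_v) = \Tr\LL(\pi_v)(j) \in \{0,\pm1\}$ for every real place $v$.
\end{prop}

\begin{proof}
We refer to the two hypotheses as the self-dual case and the conjugate case.
By Clozel's purity lemma \cite[Lemme 4.9]{Clo}, the archimedean parameters of $\pi$ restrict on $\CC^\times$ to sums of distinct characters $(z/\bar z)^k$ with $k \in \Z$.
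At a real place $v$, $\LL(\pi_v)$ is thus a sum of distinct $I(k)$ with $k > 0$, together with one character $\epsilon^{e_v}$ if $n$ is odd.

In the self-dual case we will twist $\pi$ by characters $\chi$ with $\chi^2 = 1$.
In the conjugate case we will twist it by characters $\chi = \psi/\psi^\gamma$ with $\psi$ of finite order.
Such twists preserve the hypotheses.
We use freely that a character of order $2$ or $3$ can be prescribed at finitely many places (Grunwald--Wang).

\emph{Step 1: induction to $F_0$.}
For $\chi$ as above, let $\omega_\chi$ be the central character of the automorphic induction $\AI(\pi \otimes \chi)$ to $\GL_{2n}/F_0$, and put
\[ \Pi_\chi = \AI(\pi \otimes \chi) \boxplus \omega_\chi . \]
It is self-dual, with trivial central character.
Suppose that $\pi' = \pi \otimes \chi$ is not $\gamma$-invariant.
Then $\AI(\pi')$ is cuspidal \cite{AC}, and we claim that it is of orthogonal type.
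For a large enough finite set of places $\Sigma$,
\[ L^\Sigma(s, \AI(\pi'), \Sym^2) = L^\Sigma(s, \pi', \Sym^2)\, L^\Sigma(s, \pi', \As^+), \]
and neither factor vanishes at $s=1$ \cite{Sha}.
In the self-dual case, the parameter of $\pi'$ at a real place is a sum of distinct irreducible orthogonal representations.
It is not symplectic, so the first factor has a pole by (A1).
In the conjugate case, the parameter at a complex place is a sum of distinct conjugate-orthogonal characters.
It is not conjugate-symplectic, so the second factor has a pole by (A2).
This proves the claim.

Let $u$ be a real place of $F_0$.
If $u$ lies below a complex place, $\LL(\Pi_{\chi,u})$ is the sum of one character and of $n$ representations $I(k)$ for distinct $k \in \Z$.
It is nearly regular.
If $u$ splits into $v$ and $v'$, the parameter is $\LL(\pi'_v) \oplus \LL(\pi'_{v'}) \oplus \omega_{\chi,u}$.
For $n$ even it is nearly regular, and $\omega_{\chi,u} = \epsilon^n = 1$.
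For $n$ odd, let $\epsilon^e$ and $\epsilon^{e'}$ be the characters occurring in $\LL(\pi'_v)$ and $\LL(\pi'_{v'})$.
Then $\omega_{\chi,u} = \epsilon^{e+e'}$, and the parameter is nearly regular unless $\epsilon^e = \epsilon^{e'} = 1$.

Call $\chi$ \emph{admissible} if $\pi \otimes \chi$ is not $\gamma$-invariant and this last exception does not occur.
For admissible $\chi$, Proposition \ref{prop:limit} gives a representation $R_\chi$ of $G_{F_0,S_\chi}$ matching $\Pi_\chi$, where $S_\chi$ is the union of $S$ and of the primes below the ramification of $\chi$.
For every complex conjugation $c$,
\begin{equation} \label{equ:Rc} \Tr R_\chi(c) = (-1)^n . \end{equation}

\emph{Step 2: a normalization.}
Call $\chi$ \emph{generic} if it is $\psi$ with $\psi^2=1$ in the self-dual case, or $\psi/\psi^\gamma$ with $\psi^3 = 1$ in the conjugate case, where $\psi$ is ramified at some place $w$ outside $S$ and unramified at $\gamma w$.
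Then $\pi \otimes \chi$ is not $\gamma$-invariant.
Moreover $\chi$, $\chi^\gamma$ and $\omega_\chi$ have distinct restrictions to $\mathcal{K} = \ker(G_F \to G_{F,S})$, the last restriction being $(\chi\chi^\gamma)^n$.

After replacing $\pi$ by a twist, we may assume that $\pi$ is not $\gamma$-invariant and, if $n$ is odd, that $e_v = 1$ at every real place.
In the conjugate case this uses the equality $e_v = e_{\gamma v}$.
The twist enlarges $S$.
However it can be chosen unramified above any given prime not in $S$, and $\rho(\pi)$ is unique, so there is no loss.
Now the trivial character is admissible.
So is every generic character which is non-trivial at no more than one real place.

\emph{Step 3: the trace of $\rho(\pi)$.}
Let $a(w)$ be the trace of the Satake parameter of $\pi_w$.
For admissible $\chi$, put $\zeta_\chi = \chi^\gamma/\chi$ and $B_\chi = \chi^{-1}(\Tr R_\chi - \omega_\chi)$.
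These are continuous class functions on $G_{F,S_\chi}$, and
\[ B_\chi(\Frob_w) = a(w) + \zeta_\chi(\Frob_w)\, a(\gamma w) \]
for $w$ outside $S_\chi$.
On the open and closed set $X_\chi = \{ \zeta_\chi \neq 1 \}$, consider
\[ A_\chi = \frac{B_\chi - \zeta_\chi B_1}{1 - \zeta_\chi} . \]
It satisfies $A_\chi(\Frob_w) = a(w)$ whenever $\Frob_w \in X_\chi$.

Let $\chi$ and $\chi'$ be generic and admissible, with $S_\chi \cap S_{\chi'} = S$.
By \v{C}ebotarev's theorem, the pullbacks to $G_F$ of $A_\chi$ and $A_{\chi'}$ agree wherever both are defined.
The group $G_F$ surjects onto the fibre product of $G_{F,S_\chi}$ and $G_{F,S_{\chi'}}$ over $G_{F,S}$.
Hence $A_\chi(g) = A_{\chi'}(g')$ whenever $g \in X_\chi$ and $g' \in X_{\chi'}$ have the same image in $G_{F,S}$.
Both $X_\chi$ and $X_{\chi'}$ surject onto $G_{F,S}$, because $\zeta_\chi$ and $\zeta_{\chi'}$ are non-trivial on $\mathcal{K}$.
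It follows that $A_\chi$ and $A_{\chi'}$ come from a single continuous class function $A$ on $G_{F,S}$.
Any two generic admissible characters can be compared in this way with a third, so $A$ does not depend on $\chi$.

Let $w$ be outside $S$.
If $w \neq \gamma w$, we can choose $\chi$ generic and admissible, with $w$ outside $S_\chi$ and $\zeta_\chi(\Frob_w) \neq 1$.
So $A(\Frob_w) = a(w)$.
These places have density one.
Writing $A^\gamma$ for the conjugate of $A$ by a lift of $\gamma$, we deduce that for every admissible $\chi$,
\begin{equation} \label{equ:trace} \Tr R_\chi|_{G_F} = \chi A + \chi^\gamma A^\gamma + \omega_\chi . \end{equation}
Taking $\chi = 1$ shows that $A(1) = n$, and that $A(\Frob_w) = a(w)$ also when $w = \gamma w$.

\emph{Step 4: the representation $\rho(\pi)$.}
Take $\chi$ generic and admissible.
By \eqref{equ:trace}, the semisimple representation $R_\chi|_{G_F}$ is trivial on $\mathcal{K} \cap \ker\chi \cap \ker\chi^\gamma$.
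So $\mathcal{K}$ acts on it through a finite group commuting with $G_F$.
Averaging \eqref{equ:trace} over this group shows that the subspace on which $\mathcal{K}$ acts by $\chi$ has trace $\chi A$.
Its twist by $\chi^{-1}$ is the representation $\rho(\pi)$.

In the conjugate case $\chi^\gamma = \chi^{-1}$, and the self-duality of $R_\chi$ pairs the eigenspaces of $\mathcal{K}$ for $\chi$ and $\chi^{-1}$.
Hence $\rho(\pi)^\gamma \simeq \rho(\pi)^\vee$.

\emph{Step 5: complex conjugations.}
Let $v$ be a real place, and put $t = A(c_v)$ and $t' = A^\gamma(c_v)$.
The element $c_v$ is also a complex conjugation of $F_0$.
By Steps 1 and 2, $\omega_1(c_v) = 1$.
So \eqref{equ:Rc} and \eqref{equ:trace} for $\chi = 1$ give
\[ t + t' = (-1)^n - 1 . \]
We claim that $t = t'$.
In the conjugate case this follows from $\rho(\pi)^\gamma \simeq \rho(\pi)^\vee$.
In the self-dual case, choose a generic $\chi$ which is non-trivial at $v$ and trivial at the other real places.
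It is admissible, and $\omega_\chi(c_v) = (-1)^n$ by Step 1.
The same two equations now give
\[ -t + t' + (-1)^n = (-1)^n , \]
which proves the claim.
Thus $t = 0$ if $n$ is even, and $t = -1 = (-1)^{e_v}$ if $n$ is odd.
In both cases $t = \Tr\LL(\pi_v)(j)$.
\end{proof}

\subsection{The essentially self-dual case}

\begin{theo}
\label{theo:ess}
Let $\pi$ be a regular, L-algebraic, cuspidal representation of $\GL_n(\A_F)$, $n \geq 2$, with $\pi^\vee \simeq \pi \otimes \eta|\cdot|^q$.
Assume that $n$ is odd, or that $q$ is even and $\eta_v(-1) = 1$ at all real places.
Then $\rho(\pi)$ exists, and $|\Tr\rho(\pi)(c_v)| \leq 1$ for every real place $v$.
\end{theo}

\begin{proof}
The statement is invariant under twisting by algebraic characters.
If $n$ is odd, the identity $\omega_\pi^{-2} = (\eta|\cdot|^q)^n$ shows that $\eta|\cdot|^q$ is the square of an algebraic character.
So a twist of $\pi$ is self-dual, and Proposition \ref{prop:quad} applies.

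Otherwise we may assume that $q=0$.
The obstruction to $\eta$ being the square of a character of finite order lies in $H^2(G_F, \{\pm1\}) = \mathrm{Br}(F)[2]$.
It vanishes at the real places, so it is supported on a finite set $P$ of finite places.
Consider the totally real quadratic extensions $L/F_0$ such that:
\begin{itemize}
\item no place of $P$ splits in $FL$;
\item $FL/F$ is ramified at some place where $\pi$ is unramified.
\end{itemize}
The first condition can be met because a non-archimedean local field of characteristic zero has at least three quadratic extensions.
It implies that $\eta|_{G_{FL}} = \psi^2$ for some $\psi$ of finite order.
The second implies that the base change $\pi_{FL}$ is cuspidal \cite{AC}.
Now $FL$ is quadratic over the totally real field $L$, and $\pi_{FL} \otimes \psi$ is self-dual.
Proposition \ref{prop:quad} gives a representation $\rho_L$ of $G_{FL}$ associated with $\pi_{FL}$, for which the inequality holds.

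Let $w$ be a place of $F$ of large enough residue characteristic $\ell$.
Infinitely many of the fields $L$ are split at all places above $\ell$.
For these we can take $\psi$ unramified above $\ell$, after multiplying it by a quadratic character.
So $\rho_L$ is unramified and has the prescribed trace at the places above $w$.

By uniqueness, each $\rho_L$ is invariant under $\mathrm{Gal}(FL/F)$, and $\rho_L$ and $\rho_{L'}$ have isomorphic restrictions to $G_{FLL'}$.
The patching lemma \cite{Sor} applies to such a family of semisimple representations, indexed by quadratic extensions of $F$, as soon as almost every place splits in infinitely many of them.
It gives a semisimple representation $\rho$ of $G_F$ which restricts to each $\rho_L$.
By the previous paragraph $\rho$ is associated with $\pi$.
Finally every $c_v$ lies in $G_{FL}$, so the inequality holds for $\rho$.
\end{proof}

Together with Proposition \ref{prop:quad}, this proves Theorem \ref{theo:A}.

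\subsection{Non-regular representations over totally real fields}

\begin{theo}
\label{theo:nonreg}
Let $F$ be totally real and let $\pi$ be a self-dual cuspidal representation of $\GL_n(\A_F)$ of orthogonal type, with nearly regular archimedean parameters.
Then $\rho(\pi)$ exists, and $\rho(\pi)(c_v)$ is conjugate to $\LL(\pi_v)(j)$ for every real place $v$.
\end{theo}

\begin{proof}
Both elements have square one, so it suffices to compare their traces.
We may assume that $n \geq 2$, and we may twist $\pi$ by a quadratic character.
Let $\omega$ be its central character.
If $n$ is odd, apply Proposition \ref{prop:limit} to $\pi \otimes \omega$.

Let $n$ be even, so that quadratic twists do not change $\omega$.
The parameter $\LL(\pi_v) \oplus \omega_v$ is nearly regular unless $\omega_v$ occurs twice in $\LL(\pi_v)$.
After a twist by a quadratic character with suitable signs, this happens at no real place.
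Proposition \ref{prop:limit} then applies to $(\pi \otimes \chi) \boxplus \omega$ for every totally even $\chi$ with $\chi^2=1$, and gives a representation $R_\chi$.
Put $A = \Tr R_1 - \omega$.
By \v{C}ebotarev's theorem, $\Tr R_\chi = \chi A + \omega$.

Let $S$ be such that $A$ and $\omega$ factor through $G_{F,S}$, and take $\chi$ ramified at a place outside $S$.
As in Step 4 above, the subspace of $R_\chi$ on which $\ker(G_F \to G_{F,S})$ acts by $\chi$ has trace $\chi A$.
So $A$ is the trace of a representation $\rho(\pi)$ associated with $\pi$, and
\[ \Tr\rho(\pi)(c_v) = \Tr R_1(c_v) - \omega(c_v) = \Tr \LL(\pi_v)(j). \qedhere \]
\end{proof}

\begin{thebibliography}{AGIKMS}

\bibitem[Art]{Art} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.

\bibitem[AC]{AC} J.~Arthur, L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.

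\bibitem[AGIKMS]{AGIKMS} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~Mínguez, S.~W.~Shin, \emph{Local intertwining relations and co-tempered A-parameters of classical groups}, arXiv:2410.13504.

\bibitem[BC]{BC} J.~Bellaïche, G.~Chenevier, \emph{The sign of Galois representations attached to automorphic forms for unitary groups}, Compos. Math. 147 (2011).

\bibitem[BW]{BW} T.~Berger, A.~Weiss, \emph{Lafforgue pseudocharacters and parities of limits of Galois representations}, arXiv:2009.13980.

\bibitem[BCGP]{BCGP} G.~Boxer, F.~Calegari, T.~Gee, V.~Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. IHÉS 134 (2021).

\bibitem[BG]{BG} K.~Buzzard, T.~Gee, \emph{The conjectural connections between automorphic representations and Galois representations}, LMS Lecture Note Ser. 414, 2014.

\bibitem[CL]{CL} A.~Caraiani, B.~V.~Le Hung, \emph{On the image of complex conjugation in certain Galois representations}, Compos. Math. 152 (2016).

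\bibitem[Clo]{Clo} L.~Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialité}, Perspect. Math. 10, 1990.

\bibitem[Dai]{Dai} B.~Dai, \emph{Irreducibility of polarized automorphic Galois representations of type $G_2$}, arXiv:2611.39157.

\bibitem[FW]{FW} Z.~Feng, D.~Whitmore, \emph{Irreducibility of polarized automorphic Galois representations in infinitely many dimensions}, arXiv:2507.22631.

\bibitem[FR]{FR} J.-M.~Fontaine, M.~Rapoport, \emph{Existence de filtrations admissibles sur des isocristaux}, Bull. Soc. Math. France 133 (2005).

\bibitem[GK]{GK} W.~Goldring, J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019).

\bibitem[HD]{HD} C.~Halleck-Dubé, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[Har]{Har} M.~Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. 32 (1990).

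\bibitem[HLTT]{HLTT} M.~Harris, K.-W.~Lan, R.~Taylor, J.~Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. 3 (2016).

\bibitem[HST]{HST} M.~Harris, D.~Soudry, R.~Taylor, \emph{$l$-adic representations associated to modular forms over imaginary quadratic fields I}, Invent. Math. 112 (1993).

\bibitem[Loe]{Loe} D.~Loeffler, \emph{Overconvergent algebraic automorphic forms}, Proc. Lond. Math. Soc. 102 (2011).

\bibitem[Mok]{Mok} C.~P.~Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

\bibitem[PS]{PS} V.~Pilloni, B.~Stroh, \emph{Cohomologie cohérente et représentations galoisiennes}, Ann. Math. Québec 40 (2016).

\bibitem[Saa]{Saa} N.~Saavedra Rivano, \emph{Catégories tannakiennes}, Lecture Notes in Math. 265, 1972.

\bibitem[Sch]{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).

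\bibitem[Sha]{Sha} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem[She]{She} D.~Shelstad, \emph{Tempered endoscopy for real groups III: inversion of transfer and $L$-packet structure}, Represent. Theory 12 (2008).

\bibitem[Sor]{Sor} C.~Sorensen, \emph{A patching lemma}, in Shimura varieties, LMS Lecture Note Ser. 457, 2020.

\bibitem[Taï1]{Tai} O.~Taïbi, \emph{Eigenvarieties for classical groups and complex conjugations in Galois representations}, Math. Res. Lett. 23 (2016). Numbering refers to the March 2012 version of arXiv:1203.0225.

\bibitem[Taï2]{Tai2} O.~Taïbi, \emph{Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups}, J. Eur. Math. Soc. 21 (2019).

\bibitem[Tay1]{Tay91} R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. 63 (1991).

\bibitem[Tay2]{Tay94} R.~Taylor, \emph{$l$-adic representations associated to modular forms over imaginary quadratic fields II}, Invent. Math. 116 (1994).

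\bibitem[Tay3]{Tay12} R.~Taylor, \emph{The image of complex conjugation in $l$-adic representations associated to automorphic forms}, Algebra Number Theory 6 (2012).

\bibitem[Vog]{Vog} D.~Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978).

\bibitem[Wal]{Wal} N.~Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator algebras and group representations II, Pitman, 1984.

\end{thebibliography}

\end{document}
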